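\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem \ref{th:main}}
\newtheorem*{thmB}{Theorem \ref{th:counter}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tU}{\widetilde U}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ii}{\mathbf{i}}
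\newcommand{\bb}{\mathbf{b}}
\newcommand{\qs}{q_{\mathrm s}}

\begin{document}

\title[Tensor products of extremal vectors]
{Tensor products of extremal vectors over quantized Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(\la)$ be the extremal weight module generated by $u_\la$.
For affine $\g$ and dominant $\la$, Kashiwara constructed a surjection
$U_q(\g)(u_\la\otimes u_\mu)\to V(\la+\mu)$.
We construct it for every symmetrizable $\g$, provided that $\la+\mu$, or each
of $\la$ and $\mu$, lies in the Tits cone or in its negative.
In rank two it is enough that one of the three weights does.
In rank three we show that the surjection need not exist, even for dominant $\la$.
We also show that Kashiwara's conjecture on the bilinear form of $V(\la)$
fails for every $\g$ of indefinite type.
\end{abstract}

\maketitle

\section{Introduction}

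Let $U=U_q(\g)$ be the quantized enveloping algebra of a symmetrizable
Kac--Moody algebra. To each integral weight $\nu\in P$, Kashiwara \cite{K94}
attached a module $V(\nu)$, universal among modules generated by an extremal
vector $u_\nu$ of weight $\nu$. It is a highest or lowest weight module when
$\nu$ belongs to
$$\T:=WP^+\cup(-WP^+).$$
Let us call a pair $(\la,\mu)$ of integral weights \emph{good} if there is a
$U$-linear map
\begin{equation}\label{eq:map}
V(\la)\otimes V(\mu)\supset U(u_\la\otimes u_\mu)\longrightarrow V(\la+\mu),
\qquad u_\la\otimes u_\mu\mapsto u_{\la+\mu}.
\end{equation}
Such a map is unique and surjective.

For $\la,\mu\in WP^+$, goodness is a form of the
Parthasarathy--Ranga Rao--Varadarajan conjecture, proved by Kumar \cite{Ku}
and Mathieu \cite{Ma} (see also \cite{Li}).
Kashiwara \cite[Theorem 3.3]{K05} proved that $(\la,\mu)$ is good when $\g$ is
affine and $\la$ is dominant. His proof rests on the non-degeneracy of a
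bilinear form on $V(\la+\mu)$, due to Nakajima \cite{N} and Beck--Nakajima
\cite{BN}. He conjectured that their theorem extends to all symmetrizable $\g$
(\cite[Conjecture 2.12]{K05}), which would make every pair in $P^+\times P$ good.

In indefinite type, much less is known about $V(\nu)$ for $\nu\notin\T$.
Its crystal has been studied in rank two by Sagaki--Yu \cite{SY} and Hiasa
\cite{H}. Recently Lee \cite{Lee} categorified $V(\nu)$ for all symmetrizable
$\g$, obtained a bilinear form on it, and discussed its relation to the
conjectured one.

Our main result is the following.

\begin{thmA}
Let $\g$ be symmetrizable. A pair $(\la,\mu)$ of integral weights is good
in each of the following cases:
\begin{enumerate}
\item[(a)] $\la+\mu\in\T$;
\item[(b)] $\la\in\T$ and $\mu\in\T$;
\item[(c)] $\g$ has rank two, and $\la\in\T$ or $\mu\in\T$.
\end{enumerate}
If in addition $\la$ is dominant, then \eqref{eq:map} is compatible with
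global bases and $B(\la+\mu)\subset B(\la)\otimes B(\mu)$.
\end{thmA}

Kashiwara's theorem follows at once (Remark \ref{rem:aff}), without the use of
\cite{N,BN}. The substantial cases are (c), and (b) with $\la$ and $\mu$ in
opposite cones. We treat them by comparing string data in $B(\infty)$.

One would like to have the conclusion for all $\g$ and all
$(\la,\mu)\in P^+\times P$. This is false.

\begin{thmB}
Let $\g$ have the $3\times3$ Cartan matrix whose off-diagonal entries are all
$-r$, where $r\ge4$. Then the pair
$$\la=\Lambda_2,\qquad \mu=4\Lambda_1+\Lambda_2-(r^2+5r)\Lambda_3$$
is not good.
\end{thmB}

Together with Remark \ref{rem:two}, this shows that Theorem \ref{th:main} is
sharp in the following sense. If one records only which of $\la$, $\mu$,
$\la+\mu$ lie in $\T$, then (a) and (b) are exactly the cases that force
goodness for all $\g$, and (a)--(c) are exactly those that force it in rank two.

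Finally, we settle Kashiwara's conjecture (Theorem \ref{th:form}).
Its almost orthonormality assertion fails for \emph{every} $\g$ of indefinite
type, and its non-degeneracy assertion fails for the algebras of
Theorem \ref{th:counter}.
We do not classify the algebras for which all pairs in $P^+\times P$ are good.
In particular, we leave this open for hyperbolic algebras of rank at least three.

\section{Review on crystal bases and global bases}

This section fixes the notation and lists the known results that we use.
All of them hold for any symmetrizable $\g$.

\subsection{Notation}
We follow \cite[\S2]{K05}. The index set $I$ is finite, the simple roots are
linearly independent, and $P$ contains fundamental weights $\Lambda_i$.
The rank of $\g$ means $\#I$. The base field is $K=\Q(\qs)$, where $\qs=q^{1/d}$.
We put $\A=\Q[\qs^{\pm1}]$, and $\A_0\subset K$ is the ring of functions regular
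at $\qs=0$. The coproduct is given by
$$\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+t_i\otimes f_i.$$

A \emph{word} is a finite sequence $\ii=(i_1,\dots,i_l)$ in $I$. We set
$$w_\ii=s_{i_l}\cdots s_{i_1},\qquad
m_k(\nu)=\lan h_{i_k},s_{i_{k-1}}\cdots s_{i_1}\nu\ran\quad(1\le k\le l),$$
so that $w_\ii\nu=\nu-\sum_km_k(\nu)\al_{i_k}$.
The word is \emph{reduced} if $w_\ii$ has length $l$. In that case
$m_k(\la)\ge0$ for all $\la\in P^+$.

\subsection{Crystals}
On $b_1\otimes b_2$, the operator $\tf_i$ acts on the first factor if
$\vphi_i(b_1)>\eps_i(b_2)$, and on the second otherwise. We have
\begin{align*}
\eps_i(b_1\otimes b_2)&=\max\bigl(\eps_i(b_1),\ \eps_i(b_2)-\lan h_i,\wt b_1\ran\bigr),\\
\vphi_i(b_1\otimes b_2)&=\max\bigl(\vphi_i(b_2),\ \vphi_i(b_1)+\lan h_i,\wt b_2\ran\bigr).
\end{align*}
Embeddings of crystals are understood to commute with all $\te_i$ and $\tf_i$.
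We write $\te_i^{\max}b=\te_i^{\eps_i(b)}b$ and $\tf_i^{\max}b=\tf_i^{\vphi_i(b)}b$.

The modified algebra $\tU=\bigoplus_\nu Ua_\nu$ has a regular crystal, with
$B(Ua_\nu)=B(\infty)\otimes T_\nu\otimes B(-\infty)$ (\cite{K94}).
On $b_1\otimes t_\nu\otimes b_2$, the operator $\te_i^{\max}$ replaces $b_1$ by
$\te_i^{\max}b_1$, and $\tf_i^{\max}$ replaces $b_2$ by $\tf_i^{\max}b_2$; in
either case the other factor may change as well. Consequently every connected
component contains an element with $b_1=u_\infty$ and an element with
$b_2=u_{-\infty}$.

The anti-involution $*$ fixing $e_i$ and $f_i$ acts on $B(\tU)$ by
$$(b_1\otimes t_\nu\otimes b_2)^*
=b_1^*\otimes t_{-\nu-\wt b_1-\wt b_2}\otimes b_2^*.$$
Conjugating by $*$ gives a second crystal structure
$(\te_i^*,\tf_i^*,\eps_i^*,\vphi_i^*)$, which commutes with the first.
The two Weyl group actions are written $S_w$ and $S_w^*$.

\subsection{Global bases}
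Let $M$ be an integrable module with a global basis $\{G(b)\}$. Then $f_i^nM$ is
spanned by the $G(b)$ with $\eps_i(b)\ge n$, and
\begin{equation}\label{eq:div}
f_i^{(n)}G(b)\in G(\tf_i^nb)+\sum_{\eps_i(b')>n}K\,G(b')
\qquad\text{if }\eps_i(b)=0.
\end{equation}
The same holds with $e_i,\te_i,\vphi_i$ in place of $f_i,\tf_i,\eps_i$
(see \cite[\S2.5]{K05}). Formula \eqref{eq:div} also holds in $U^-$.

For $\xi,\eta\in P^+$, the map $Ua_{\xi-\eta}\to V(\xi)\otimes V(-\eta)$ given by
$a_{\xi-\eta}\mapsto u_\xi\otimes u_{-\eta}$ is compatible with global bases.
Its kernel is generated by the elements $f_i^{1+\lan h_i,\xi\ran}a_{\xi-\eta}$ and
$e_i^{1+\lan h_i,\eta\ran}a_{\xi-\eta}$. The image of
$G(b_1\otimes t_{\xi-\eta}\otimes b_2)$ is non-zero exactly when
\begin{equation}\label{eq:xieta}
\eps_i^*(b_1)\le\lan h_i,\xi\ran\quad\text{and}\quad
\vphi_i^*(b_2)\le\lan h_i,\eta\ran\qquad\text{for all }i\in I
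\end{equation}
(\cite[\S\S23.3, 25.2]{Lu}, \cite{K94}).
Taking $\xi$ and $\eta$ large, we see that \eqref{eq:div} and its analogue for
$e_i$ hold in $\tU$. Moreover $G(z)^*=G(z^*)$ for $z\in B(\tU)$, and
$G(b\otimes t_\nu\otimes u_{-\infty})=G(b)a_\nu$ (\cite{K94}).

\subsection{Extremal vectors}
Let $v\ne0$ be a weight vector of an integrable module, and put
$n=\lan h_i,\wt v\ran$. We call $v$ \emph{$i$-extremal} if $e_iv=0$ or $f_iv=0$,
and then set $S_iv=f_i^{(n)}v$ or $S_iv=e_i^{(-n)}v$ respectively.
We say that $v$ is \emph{extremal along} $(i_1,\dots,i_l)$ if
$S_{i_{k-1}}\cdots S_{i_1}v$ is $i_k$-extremal for $k=1,\dots,l$.
It is \emph{extremal} if it is so along every word.
The same terms apply to elements of regular crystals. There it suffices to test
reduced words, since the $S_i$ define an action of $W$.

A rank one computation gives the following fact, for vectors and for crystals.
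\begin{equation}\label{eq:sign}
\parbox{0.82\textwidth}{If $v$ and $v'$ are extremal along $\ii$ and
$m_k(\wt v)\,m_k(\wt v')\ge0$ for all $k$, then $v\otimes v'$ is extremal
along $\ii$.}
\end{equation}

By \cite[\S8]{K94}, the map $Ua_\nu\to V(\nu)$ is compatible with global bases, and
$$B(\nu)=\{z\in B(Ua_\nu)\,;\,G(z)u_\nu\neq0\}
=\{z\in B(Ua_\nu)\,;\,z^*\text{ is extremal}\}.$$
We have isomorphisms $S_w^*\colon B(\nu)\to B(w\nu)$, and we identify $V(s_i\nu)$
with $V(\nu)$ by $u_{s_i\nu}=S_iu_\nu$. Put
$B^-(\nu)=B(\nu)\cap(B(\infty)\otimes t_\nu\otimes u_{-\infty})$.
As the two crystal structures commute, whether $z^*$ is extremal along a given
word depends only on the connected component of $z$.

Let $z=b_1\otimes t_\nu\otimes b_2$ and $n=\lan h_i,\nu\ran$. The tensor product
rule gives $\eps_i^*(z)=\max(\eps_i^*(b_1),\vphi_i^*(b_2)+n)$. So $z^*$ is
$i$-extremal if and only if
\begin{equation}\label{eq:iext}
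\eps_i^*(b_1)\le\max(n,0)\quad\text{and}\quad\vphi_i^*(b_2)\le\max(-n,0).
\end{equation}
If this holds and $n\ge0$, then (cf.\ \cite[\S3.2]{K02})
\begin{equation}\label{eq:Sstar}
S_i^*z=\te_i^{*\max}b_1\otimes t_{s_i\nu}\otimes(\te_i^*)^{\,n-\eps_i^*(b_1)}b_2.
\end{equation}

\subsection{Global bases of tensor products}
Let $\la\in P^+$, $\mu\in P$ and $\nu=\la+\mu$. We recall \cite[\S2.7]{K05}.
There is an embedding
$$\iota\colon B(\infty)\otimes T_\la\to B(\la)\otimes B(\infty),\qquad
u_\infty\otimes t_\la\mapsto u_\la\otimes u_\infty.$$
Tensoring with $T_\mu\otimes B(-\infty)$, we get an embedding
\begin{equation}\label{eq:emb}
B(Ua_\nu)\to B(\la)\otimes B(Ua_\mu).
\end{equation}
We write $p(z)\in B(Ua_\mu)$ for the second factor of the image of $z$.
The map $p$ sends each connected component into a connected component, and it
commutes with every $\tf_i^{\max}$.

The maps $Ua_\nu\to V(\la)\otimes Ua_\mu\to V(\la)\otimes V(\mu)$ are compatible
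with global bases, and the first induces \eqref{eq:emb}. Thus
\begin{equation}\label{eq:ann}
\{x\in Ua_\nu\,;\,x(u_\la\otimes u_\mu)=0\}=\bigoplus_{p(z)\notin B(\mu)}K\,G(z).
\end{equation}
Hence, as in the proof of \cite[Theorem 3.3]{K05},
\begin{equation}\label{eq:crit}
(\la,\mu)\text{ is good if and only if }p(B(\nu))\subset B(\mu).
\end{equation}
When this holds, \eqref{eq:map} is compatible with global bases, and
\eqref{eq:emb} embeds $B(\nu)$ in $B(\la)\otimes B(\mu)$.

\subsection{Demazure crystals}
Let $B_i=\{b_i(n)\,;\,n\in\Z\}$ be the elementary crystal. Here $b_i(n)$ has
weight $n\al_i$, $\vphi_i(b_i(n))=-\eps_i(b_i(n))=n$, $\tf_ib_i(n)=b_i(n-1)$, and
$\eps_j=\vphi_j=-\infty$ for $j\ne i$. There is an isomorphism
\begin{equation}\label{eq:shift}
B_i\otimes T_\la\simeq T_{s_i\la}\otimes B_i,\qquad
b_i(n)\otimes t_\la\mapsto t_{s_i\la}\otimes b_i(n+\lan h_i,\la\ran).
\end{equation}

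Given a word $\ii$ and $c\in B(\infty)$, define
$$c_0=c,\qquad n_k(c)=\eps_{i_k}^*(c_{k-1}),\qquad c_k=\te_{i_k}^{*\max}c_{k-1}.$$
Put $B_\ii=B_{i_l}\otimes\cdots\otimes B_{i_1}$, with $B_\ii=T_0$ for the empty
word. By \cite{K93}, the formula
$$\Psi_\ii(c)=c_l\otimes b_{i_l}(-n_l(c))\otimes\cdots\otimes b_{i_1}(-n_1(c))$$
defines an embedding $B(\infty)\to B(\infty)\otimes B_\ii$.

The Demazure crystal $B_w(\infty)$ is stable under the $\te_j$, it satisfies
$B_w(\infty)^*=B_{w^{-1}}(\infty)$, and it is stable under $\tf_j$ when $s_jw<w$
(\cite{K93}, \cite[\S2.3]{K02}). By the first two properties, for reduced $\ii$
we have $c\in B_{w_\ii}(\infty)$ if and only if $c_l=u_\infty$.

\section{Tensor products of extremal vectors}

\begin{lemma}\label{lem:sym}
If $(\la,\mu)$ is good, then so are $(\mu,\la)$, $(-\la,-\mu)$, and
$(w\la,w\mu)$ for all $w\in W$.
\end{lemma}

\begin{proof}
For weight vectors $v\in V(\la)$ and $v'\in V(\mu)$, put
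$$\kappa(v\otimes v')=q^{(\la,\mu)-(\wt v,\wt v')}\;\overline{v'}\otimes\overline{v}.$$
This defines a bar-semilinear bijection
$V(\la)\otimes V(\mu)\to V(\mu)\otimes V(\la)$, and the formulas for $\Delta$
show that it commutes with $e_i$ and $f_i$. So the annihilators of
$u_\la\otimes u_\mu$ and $u_\mu\otimes u_\la$ are exchanged by the bar involution.
The annihilator of $u_{\la+\mu}$ is bar-stable, so $(\mu,\la)$ is good.

The automorphism of $U$ given by $e_i\leftrightarrow f_i$, $q(h)\mapsto q(-h)$
reverses the coproduct and twists $V(\nu)$ into $V(-\nu)$. Hence $(-\mu,-\la)$ is
good, and then so is $(-\la,-\mu)$.

Finally, let $v=u_\la\otimes u_\mu$ and $v'=S_iu_\la\otimes S_iu_\mu$, and let
$U_i$ be the subalgebra generated by $e_i$, $f_i$ and the $q(h)$.
We have $U_iv=U_iv'$. Indeed, if $\lan h_i,\la\ran\lan h_i,\mu\ran\ge0$, both are
the largest irreducible component of $U_iu_\la\otimes U_iu_\mu$, and otherwise
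both are the whole of it. Thus \eqref{eq:map} sends $v'$ to a generator of
$U_iu_{\la+\mu}$ of weight $s_i(\la+\mu)$. This is a non-zero multiple of
$S_iu_{\la+\mu}$, so $(s_i\la,s_i\mu)$ is good.
\end{proof}

\begin{prop}\label{prop:a}
If $\la+\mu\in\T$, then $(\la,\mu)$ is good.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sym} we may assume that $\la+\mu=-\eta$ with $\eta\in P^+$.
For a weight module $M$, let $M^\vee$ be the direct sum of the duals of its
weight spaces, with $U$ acting through the inverse of the antipode. Then
$\Hom_U(N,M^\vee)\simeq\Hom_U(M\otimes N,K)$ for any weight module $N$.

Suppose that $M$ is integrable and has a global basis. Let $b^\vee\in M^\vee$ be
the functional taking the coefficient of $G(b)$. By \eqref{eq:div} and the
statements accompanying it,
\begin{equation}\label{eq:dual}
\begin{aligned}
b^\vee\circ f_i&=0,& b^\vee\circ e_i^{(\vphi_i(b))}&=(S_ib)^\vee
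&&\text{if }\eps_i(b)=0,\\
b^\vee\circ e_i&=0,& b^\vee\circ f_i^{(\eps_i(b))}&=(S_ib)^\vee
&&\text{if }\vphi_i(b)=0.
\end{aligned}
\end{equation}
Also $b^\vee$ is killed by high powers of every $e_i$ and $f_i$, so $Ub^\vee$ is
integrable. Therefore, if $b$ is extremal, $b^\vee$ is an extremal vector of
weight $-\wt b$.

Take $M=V(\eta)\otimes V(\la)$ and $b=u_\eta\otimes u_\la$. This element is
extremal, being the image of $u_{\eta+\la}$ under the embedding \eqref{eq:emb}
for the pair $(\eta,\la)$. Its weight is $-\mu$. We obtain a homomorphism
$V(\mu)\to M^\vee$ with $u_\mu\mapsto b^\vee$, hence a homomorphism
$V(\eta)\otimes V(\la)\otimes V(\mu)\to K$ which is non-zero on
$u_\eta\otimes u_\la\otimes u_\mu$. This in turn gives a homomorphism
$V(\la)\otimes V(\mu)\to V(\eta)^\vee\simeq V(-\eta)$, which sends
$u_\la\otimes u_\mu$ to a non-zero multiple of $u_{-\eta}$.
\end{proof}

The next lemma is the key to the remaining cases. It says that, along a
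suitable word, $\iota$ merely translates the numbers $n_k$.

\begin{lemma}\label{lem:key}
Let $\la\in P^+$ and $c\in B(\infty)$, and write $\iota(c\otimes t_\la)=b\otimes c'$.
Then there is a reduced word $\ii=(i_1,\dots,i_l)$ such that
$c'\in B_{w_\ii}(\infty)$ and
$$n_k(c')=n_k(c)-m_k(\la)>0\qquad(1\le k\le l).$$
\end{lemma}

\begin{proof}
For a word $\ii$, write $w=w_\ii$. Combining $\Psi_\ii$ with \eqref{eq:shift}
gives an embedding
$\Psi_\ii^\la\colon B(\infty)\otimes T_\la\to B(\infty)\otimes T_{w\la}\otimes B_\ii$.
The component of $\Psi_\ii^\la(c\otimes t_\la)$ in $B_{i_k}$ is
$b_{i_k}(m_k(\la)-n_k(c))$. It is therefore enough to find a reduced word $\ii$,
an element $y\in B(\infty)$, and
$\bb=b_{i_l}(-n_l)\otimes\cdots\otimes b_{i_1}(-n_1)$ with all $n_k>0$, such that
\begin{equation}\label{eq:ind}
\begin{gathered}
\Psi_\ii(c')=u_\infty\otimes\bb,\qquad
\Psi_\ii^\la(c\otimes t_\la)=y\otimes t_{w\la}\otimes\bb,\\
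S_w^*b=y\otimes t_{w\la}\otimes u_{-\infty}.
\end{gathered}
\end{equation}
For $c=u_\infty$ we take the empty word. Assuming that such data exist for $c$,
we construct them for $\tf_jc$. Put
$$\vphi=\vphi_j(y\otimes t_{w\la}),\qquad \eps=\eps_j(\bb)\in\Z\cup\{-\infty\}.$$
By \eqref{eq:ind} we have $\vphi_j(b)=\max(\vphi,0)$ and
$\eps_j(c')=\max(\eps,0)$. There are three cases.

\smallskip\noindent
Case 1) $\vphi>\max(\eps,0)$.

Here $\tf_j(b\otimes c')=\tf_jb\otimes c'$. In both
$y\otimes t_{w\la}\otimes\bb$ and $y\otimes t_{w\la}\otimes u_{-\infty}$, the
operator $\tf_j$ acts on $y$. So we replace $y$ by $\tf_jy$.

\smallskip\noindent
Case 2) $\eps\ge\max(\vphi,0)$.

Here $\tf_j(b\otimes c')=b\otimes\tf_jc'$. In both $u_\infty\otimes\bb$ and
$y\otimes t_{w\la}\otimes\bb$, the operator $\tf_j$ acts on $\bb$. So we replace
$\bb$ by $\tf_j\bb$, which raises one of the $n_k$ by $1$.

\smallskip\noindent
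Case 3) $\vphi\le0$ and $\eps<0$.

We have $\Psi_\ii(\tf_jc')=\tf_ju_\infty\otimes\bb$. Thus $c'$ lies in
$B_w(\infty)$ and $\tf_jc'$ does not, which forces $s_jw>w$. Hence
$\ii'=(i_1,\dots,i_l,j)$ is reduced and $m:=\lan h_j,w\la\ran\ge0$.
Put $n=\eps_j^*(y)$ and $y'=\te_j^{*\max}y$. Since $S_w^*b\in B(w\la)$,
\eqref{eq:iext} gives $n\le m$. On the other hand,
$$0\ge\vphi=\vphi_j\bigl(y'\otimes t_{s_jw\la}\otimes b_j(m-n)\bigr)\ge m-n.$$
So $n=m$. By \eqref{eq:Sstar}, the equalities \eqref{eq:ind} for $c$ remain true
for the data $\ii'$, $y'$, $\bb'=b_j(0)\otimes\bb$. For these data we have
$$\eps_j(\bb')=0=\vphi_j(b)\ge\vphi_j(y'\otimes t_{s_jw\la}).$$
The argument of Case 2 now shows that \eqref{eq:ind} holds for $\tf_jc$ with
$\ii'$, $y'$ and $\tf_j\bb'=b_j(-1)\otimes\bb$. All the $n_k$ are again positive.
\end{proof}

The following proposition may be compared with the analysis of $B(\nu)$ by
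Demazure crystals in \cite[\S3.2]{K02}, from which we borrow the repeated use of
\eqref{eq:Sstar}.

\begin{prop}\label{prop:word}
Let $\la\in P^+$, $\mu\in P$, $\nu=\la+\mu$ and $z\in B^-(\nu)$.
Then there is a reduced word $\ii$ such that
\begin{enumerate}
\item[(i)] $m_k(\mu)>0$ for all $k$,
\item[(ii)] $p(z)^*$ is extremal along $\ii$,
\item[(iii)] $\wt p(z)\in w_\ii\mu+Q_+$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $z=c\otimes t_\nu\otimes u_{-\infty}$ and take $c'$ and $\ii$ as in
Lemma \ref{lem:key}. Then $p(z)=c'\otimes t_\mu\otimes u_{-\infty}$.
Put $w_k=s_{i_k}\cdots s_{i_1}$. We show by induction on $k$ that
$$S_{w_k}^*z=c_k\otimes t_{w_k\nu}\otimes y_k,\qquad
S_{w_k}^*p(z)=c'_k\otimes t_{w_k\mu}\otimes y_k$$
with one and the same $y_k\in B(-\infty)$.

Assume this for $k-1$. Since $z^*$ is extremal and
$n_k(c)=n_k(c')+m_k(\la)>0$, condition \eqref{eq:iext} gives
$n_k(c)\le m_k(\nu)$ and $\vphi_{i_k}^*(y_{k-1})=0$. Consequently
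\begin{equation}\label{eq:slack}
m_k(\mu)-n_k(c')=m_k(\nu)-n_k(c)\ge0.
\end{equation}
Hence $m_k(\mu)>0$, and $S_{w_{k-1}}^*p(z)$ satisfies \eqref{eq:iext} for $i=i_k$.
By \eqref{eq:Sstar} and \eqref{eq:slack}, the operator $S_{i_k}^*$ changes
$y_{k-1}$ in the same way in both elements. This completes the induction and
proves (i) and (ii).
Since $\wt p(z)=\mu-\sum_kn_k(c')\al_{i_k}$, (iii) follows from \eqref{eq:slack}.
\end{proof}

\begin{theorem}\label{th:main}
Let $\g$ be symmetrizable. A pair $(\la,\mu)$ of integral weights is good
in each of the following cases:
\begin{enumerate}
\item[(a)] $\la+\mu\in\T$;
\item[(b)] $\la\in\T$ and $\mu\in\T$;
\item[(c)] $\g$ has rank two, and $\la\in\T$ or $\mu\in\T$.
\end{enumerate}
If in addition $\la$ is dominant, then \eqref{eq:map} is compatible with
global bases and $B(\la+\mu)\subset B(\la)\otimes B(\mu)$.
\end{theorem}

\begin{proof}
Case (a) is Proposition \ref{prop:a}, and the last assertion was noted after
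\eqref{eq:crit}. In cases (b) and (c), Lemma \ref{lem:sym} allows us to assume
$\la\in P^+$. Put $\nu=\la+\mu$ and let $C$ be a connected component of $B(\nu)$.
By \eqref{eq:crit}, we have to show that $p(C)\subset B(\mu)$.
Recall that $p(C)$ lies in a single connected component of $B(Ua_\mu)$.

The set $D=p(C\cap B^-(\nu))$ is non-empty and stable under all $\tf_i^{\max}$.
We first prove the following statement.
\begin{equation}\label{eq:low}
\parbox{0.82\textwidth}{If the weights of $D$ lie in a finite union of sets
$\zeta+Q_+$, then there are $\eta'\in P^+$ and $z'\in D$ with
$\wt z'=-\eta'$ and $z'^*\in B(\eta')$.}
\end{equation}
Indeed, by the assumption, repeated application of the $\tf_i^{\max}$ leads to an
element $z'=c'\otimes t_\mu\otimes u_{-\infty}$ of $D$ killed by all $\tf_i$.
Then $\eta'=-\wt z'$ is dominant, and
$\eps_i(c')\le\eps_i(z')=\lan h_i,\eta'\ran$ for all $i$. By \eqref{eq:xieta},
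$z'^*=c'^*\otimes t_{\eta'}\otimes u_{-\infty}$ belongs to $B(\eta')$.
This proves \eqref{eq:low}. Note that $z'^*$ has weight $-\mu$.

\smallskip\noindent
Case (b). If $\mu\in WP^+$, then $\nu\in WP^+$ because the Tits cone is convex
(\cite[Proposition 3.12]{Kac}), and (a) applies. So let $-\mu\in W\eta$ with
$\eta\in P^+$. We have $W\mu\subset-\eta+Q_+$. By Proposition \ref{prop:word} (iii),
the weights of $D$ then lie in $-\eta+Q_+$. Take $z'$ and $\eta'$ as in
\eqref{eq:low}, so that $\eta-\eta'\in Q_+$. Since $-\mu$ is a weight of
$V(\eta')$, so is $\eta$, and $\eta'-\eta\in Q_+$. Therefore $\eta'=\eta$.
Now $z'^*$ is an element of $B(\eta)$ with weight in $W\eta$, so it is extremal.
Thus $z'\in B(\mu)$, and $p(C)\subset B(\mu)$.

\smallskip\noindent
Case (c). Let $I=\{1,2\}$. By (a) and (b) we may assume $\mu,\nu\notin\T$.
Then $W$ is infinite, and the reduced words are the initial segments of
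$(1,2,1,\dots)$ and $(2,1,2,\dots)$. Every weight in $W\mu\cup W\nu$ is strictly
positive on one simple coroot and strictly negative on the other.
Say $\lan h_1,\mu\ran>0$. Then $\lan h_1,\nu\ran>0>\lan h_2,\nu\ran$, and by
induction on $k$ we get $m_k(\nu)<0$ along $(2,1,2,\dots)$.

Choose $z=u_\infty\otimes t_\nu\otimes y$ in $C$ and put $\xi=-\nu-\wt y$. Then
$$z^*=u_\infty\otimes t_\xi\otimes y^*,\qquad
p(z)^*=u_\infty\otimes t_{\la+\xi}\otimes y^*.$$
So the embedding \eqref{eq:emb} for $(\la,\xi)$ sends $p(z)^*$ to
$u_\la\otimes z^*$. As $z^*$ is extremal of weight $-\nu$, \eqref{eq:sign} shows
that $p(z)^*$ is extremal along all initial segments of $(2,1,2,\dots)$.
The same then holds for every element of $p(C)^*$.

Next consider the words that Proposition \ref{prop:word} attaches to the elements
of $C\cap B^-(\nu)$. By (i) they are initial segments of $(1,2,1,\dots)$.
If their lengths were bounded, then by (iii) and \eqref{eq:low}, $-\mu$ would be
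a weight of some $V(\eta')$ with $\eta'\in P^+$. This would give $\mu\in\T$.
So the lengths are unbounded, and by (ii) every element of $p(C)^*$ is extremal
along all initial segments of $(1,2,1,\dots)$ too. Hence $p(C)\subset B(\mu)$.
\end{proof}

In particular, we obtain a Parthasarathy--Ranga Rao--Varadarajan theorem for the
product of a highest weight module and a lowest weight module.

\begin{corollary}
Let $\xi,\eta\in P^+$ and $w\in W$. Then $V(\xi-w\eta)$ is a quotient of the
submodule $U(u_\xi\otimes u_{-w\eta})$ of $V(\xi)\otimes V(-\eta)$, compatibly
with global bases.
\end{corollary}

\begin{remark}\label{rem:aff}
Let $\g$ be affine and $\la\in P^+$. Every weight of non-zero level lies in $\T$.
If $\la$ has positive level, then $\mu$ or $\la+\mu$ has non-zero level, so (b)
or (a) applies. If $\la$ has level zero, then $V(\la)$ is one-dimensional and
$V(\la)\otimes V(\mu)\simeq V(\la+\mu)$. This recovers \cite[Theorem 3.3]{K05}.
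\end{remark}

\section{Indefinite case}

To show that a pair is not good, we need a way to prove that a vector of
$V(\nu)$ does not vanish. For a global basis vector, the next lemma lets us do
this one word at a time, with a test module that depends on the word. Its proof
follows the construction of the global basis of $V(\nu)$ in \cite[\S8]{K94}.

\begin{lemma}\label{lem:local}
Let $z\in B(Ua_\nu)$, and let $v$ be a vector of weight $\nu$ in an integrable
module. If $v$ is extremal along $\ii$ and $G(z)v\ne0$, then $z^*$ is extremal
along $\ii$.
\end{lemma}

\begin{proof}
By induction on the length of $\ii$, it suffices to prove the following.
If $v$ is $i$-extremal and $G(z)v\neq0$, then
\begin{enumerate}
\item[(1)] $z^*$ is $i$-extremal, and
\item[(2)] $G(S_i^*z)S_iv=G(z)v$.
\end{enumerate}
We treat the case $n=\lan h_i,\nu\ran\ge0$; the other is symmetric.

We have $e_iv=f_i^{n+1}v=0$. Choose $\xi,\eta\in P^+$ with $\xi-\eta=\nu$,
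$\lan h_i,\eta\ran=0$, and $\lan h_j,\eta\ran$ large for $j\ne i$. Then some
homomorphism sends $u_\xi\otimes u_{-\eta}$ to $v$. Hence $z$ satisfies
\eqref{eq:xieta}, and therefore \eqref{eq:iext}. This proves (1).

Now $\vphi_i(z^*)=0$, so the analogue of \eqref{eq:div} for $e_i$ gives
$$e_i^{(n)}G(z^*)\in G(S_iz^*)+\sum_y K\,G(y),$$
where $\vphi_i(y)>n=\lan h_i,\wt y\ran$. No such $y$ is $i$-extremal, so
$G(y^*)S_iv=0$ by (1) for $S_iv$. We apply $*$ to the formula and let both sides
act on $S_iv$. Since $e_i^{(n)}S_iv=v$, we get (2).
\end{proof}

\begin{theorem}\label{th:counter}
Let $\g$ have the $3\times3$ Cartan matrix whose off-diagonal entries are all
$-r$, where $r\ge4$. Then the pair
$$\la=\Lambda_2,\qquad \mu=4\Lambda_1+\Lambda_2-(r^2+5r)\Lambda_3$$
is not good. More precisely, the element
$$x=f_3^{(2r^2+r+1)}f_2^{(2r+2)}f_1^{(2)}$$
kills $u_\la\otimes u_\mu$ but not $u_{\la+\mu}$.
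\end{theorem}

\begin{proof}
We write $(\zeta_1,\zeta_2,\zeta_3)$ for $\sum_i\zeta_i\Lambda_i$. The reflection
$s_i$ changes the sign of $\zeta_i$ and adds $r\zeta_i$ to the other coordinates.
Put $\nu=\la+\mu=(4,2,-r^2-5r)$.

For weight vectors $v$ and $v'$, the vector $x(v\otimes v')$ is a sum of terms
$x'v\otimes x''v'$ multiplied by powers of $\qs$. There is one term for each way
of distributing the three exponents of $x$ between $x'$ and $x''$. Since the
three letters are distinct, different terms have different pairs of weights, and
no cancellation occurs.

\smallskip\noindent
Step 1) $x(u_\la\otimes u_\mu)=0$.

The vector $f_3^{k_3}f_2^{k_2}f_1^{k_1}u_\la$ vanishes unless $k_1=0$, $k_2\le1$
and $k_3\le r$. So it suffices to show that
$$f_3^Nf_2^nf_1^2u_\mu=0\qquad\text{for all $N>2r^2$ and $n\ge0$.}$$
The higher order Serre relations \cite[\S7.1]{Lu} give
$$f_i^nf_j^m\in\sum_{0\le k\le\min(n,rm)}K\,f_i^kf_j^mf_i^{n-k}\qquad(i\ne j).$$
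Thus $f_2^nf_1^2$ is a combination of elements $f_2^kf_1^2f_2^s$ with $k\le2r$,
and for these $k$ we have $f_3^Nf_2^k\in U^-f_3$. It remains to see that
$f_3f_1^2f_2^su_\mu=0$.

This is clear for $s>1$. We have $s_2\mu=(r+4,-1,-r^2-4r)$, and hence
$\lan h_3,s_1s_2\mu\ran=0$. For $s\le1$, the vector $f_1^2f_2^su_\mu$ is a
multiple of $e_2^{1-s}e_1^{r+2}S_1S_2u_\mu$. It is killed by $f_3$, because $f_3$
commutes with $e_1$ and $e_2$ and kills $S_1S_2u_\mu$.

\smallskip\noindent
Step 2) Two test vectors.

We have $\nu=\xi+\eta=\xi'+\eta'$, where
\begin{align*}
\xi&=(2,2,1-3r),&\eta&=(2,0,-(r+1)^2),\\
\xi'&=(2,0,1-r),&\eta'&=(2,2,-r^2-4r-1).
\end{align*}
Put $v=u_\xi\otimes u_\eta\in V(\xi)\otimes V(\eta)$ and
$v'=u_{\xi'}\otimes u_{\eta'}\in V(\xi')\otimes V(\eta')$.
Along the word $(1,2,3)$, the numbers $m_k(\xi)$ are $2$, $2r+2$, $2r^2+r+1$, and
the numbers $m_k(\xi')$ are $2$, $2r$, $2r^2+r+1$. Hence $xv$ contains the term
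$S_3S_2S_1u_\xi\otimes u_\eta$, and $xv'$ contains the term
$S_3S_2S_1u_{\xi'}\otimes S_2u_{\eta'}$. In particular $xv\ne0$ and $xv'\ne0$.

\smallskip\noindent
Step 3) Along each reduced word, $v$ or $v'$ is extremal.

Put $\theta=r-\frac12$ and
$$C_i=\{\zeta\,;\,\zeta_i\ge0,\ \zeta_j+\theta\zeta_i\ge0\text{ for }j\ne i\}.$$
If $\zeta\in C_i$, then the $i$-th coordinate of $s_i\zeta$ is $-\zeta_i$ and the
others are at least $\zeta_i/2$. As $\theta\ge2$, it follows that
$s_iC_i\subset C_j$ for $j\ne i$. Therefore $m_k(\zeta)\ge0$ for all $k$ whenever
$\zeta\in C_i$ and the word is reduced and begins with $i$.

We now compute:
$$
\begin{array}{c|c|c|c}
w&w\xi&w\eta&\text{both lie in}\\ \hline
1&(2,2,1-3r)&(2,0,-(r+1)^2)&-C_3\\
s_1&(-2,2r+2,1-r)&(-2,2r,-r^2-1)&C_2\cap(-C_3)\\
s_2&(2r+2,-2,1-r)&(2,0,-(r+1)^2)&-C_3
\end{array}
$$
The most restrictive inequality used here is $\theta(r-1)\ge2r+2$, which holds
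for $r\ge4$. The first two coordinates of $\xi$ and $\eta$ are non-negative.
So, by \eqref{eq:sign}, $v$ is extremal along every reduced word that does not
begin with $(2,1)$.

Along $(2,1)$, the numbers $m_k(\xi')$ are $0,2$ and the numbers $m_k(\eta')$ are
$2,2r+2$. Moreover
$$s_1s_2\xi'=(-2,\,2r,\,r+1),\qquad s_1s_2\eta'=(-2r-2,\,2r^2+2r-2,\,r^2-1),$$
and both weights lie in $C_2\cap C_3$. So $v'$ is extremal along every reduced
word beginning with $(2,1)$.

\smallskip\noindent
Step 4) $xu_\nu\ne0$.

If $\al_i$ does not occur in the weight of $b\in B(\infty)$, then \eqref{eq:div}
gives $f_i^{(n)}G(b)=G(\tf_i^nb)$, since the remaining terms are excluded by
their weight. Hence $x$ is a global basis vector of $U^-$, and $xa_\nu=G(z)$ for
some $z\in B(Ua_\nu)$. By Steps 2 and 3 and Lemma \ref{lem:local}, $z^*$ is
extremal along every reduced word. Thus $z\in B(\nu)$, that is, $xu_\nu\ne0$.
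\end{proof}

\begin{remark}\label{rem:two}
By Theorem \ref{th:main}, the pair above has $\mu,\la+\mu\notin\T$, and by
Lemma \ref{lem:sym} the pair $(\mu,\la)$ is not good either.

There is also an example with none of the three weights in $\T$. Take $\g$ of
rank two with off-diagonal entries $-r$, $r\ge4$, and put
$\omega_n=\Lambda_1-n\Lambda_2$. With $C_i$ defined as in Step 3, we have
$\omega_1,\omega_3\in C_1\cap(-C_2)$. So $u_{\omega_1}\otimes u_{\omega_3}$ is
extremal along all reduced words. It has weight $2\omega_2$, and it is not killed
by the global basis vector $y=f_2^{(r-1)}f_1$. Lemma \ref{lem:local} gives
$yu_{2\omega_2}\ne0$. However $y(u_{\omega_2}\otimes u_{\omega_2})=0$, because
$f_2u_{\omega_2}=yu_{\omega_2}=0$. Thus $(\omega_2,\omega_2)$ is not good, and
$\omega_2,2\omega_2\notin\T$ by Theorem \ref{th:main}.
\end{remark}

We turn to the bilinear form. Let $\#$ be the anti-involution of $U$ that
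exchanges $e_i$ and $f_i$ and fixes $q(h)$. The form on $V(\nu)$ is determined by
$$(u_\nu,G(b))=\delta_{b,u_\nu},\qquad (yv,v')=(v,y^\#v')\quad(y\in U).$$
It exists for every $\g$, since by \eqref{eq:dual} the functional $u_\nu^\vee$ is
extremal of weight $\nu$ when $U$ acts on functionals through $\#$.
Conjecture 2.12 of \cite{K05} includes the following two assertions, for all
$\nu\in P$.
\begin{enumerate}
\item[(I)] The form is non-degenerate.
\item[(II)] $(G(b),G(b'))\in q^{N}(\delta_{b,b'}+\qs\A_0)$ for
$b,b'\in B(\nu)$ of weight $\zeta$.
\end{enumerate}
Here $N$ is a fixed positive multiple of $(\zeta,\zeta)-(\nu,\nu)$; only its sign
matters below. Both assertions hold in finite type, and in affine type by
\cite{N,BN}.

\begin{theorem}\label{th:form}
Assertion {\rm(II)} fails for every indecomposable $\g$ of indefinite type, with
$\nu=2\al_i$ for a suitable $i$. Assertion {\rm(I)} fails for the algebras of
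Theorem \ref{th:counter}, with $\nu=\la+\mu$.
\end{theorem}

\begin{proof}
Let $\g$ be of indefinite type. By \cite[Theorem 4.3]{Kac}, there is
$\beta\in Q_+$ with $(\beta,\al_j)<0$ for all $j$. There are infinitely many
positive real roots $\gamma$, so $(\beta,\gamma)$ is unbounded below on them.
Hence so is $(\al_i,\gamma)$ for some $i$. Real roots have only finitely many
lengths, so we can choose a positive real root $\gamma$ with
$$n:=-\lan\gamma^\vee,\al_i\ran>0\quad\text{and}\quad
(n\gamma,n\gamma)>(2\al_i,2\al_i).$$

Let $u=u_{\al_i}\in V(\al_i)$. The extremal vector $f_i^{(2)}u$ has weight
$-\al_i$, and $(\gamma,-\al_i)>0$. By \cite[Proposition 2.8]{K05}, the space
$U^-u_\xi$ contains an extremal vector of weight $s_\gamma\xi$ whenever
$(\gamma,\xi)\ge0$. So there is $y\in U^-$ of weight $-2\al_i-n\gamma$ with
$yu\ne0$. The vector $u\otimes u$ is extremal by \eqref{eq:sign}, and
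$y(u\otimes u)$ has the non-zero component $yu\otimes u$. Therefore
$yu_{2\al_i}\ne0$, and $B(2\al_i)$ has an element $b$ of weight $-n\gamma$.

The defining properties of the form show that it takes values in $\A$ on the
$\A$-form of $V(2\al_i)$. By uniqueness, they also give
$(\overline v,\overline{v'})=\overline{(v,v')}$. Thus $(G(b),G(b))$ is a Laurent
polynomial invariant under $\qs\mapsto\qs^{-1}$. Such a polynomial cannot lie in
$q^N(1+\qs\A_0)$ with $N>0$, so (II) fails.

Now take $\la$, $\mu$ and $x$ as in Theorem \ref{th:counter}, and let $y\in U$.
The element $yxa_\nu$ kills $u_\la\otimes u_\mu$. By \eqref{eq:ann}, it is a
combination of global basis vectors other than $a_\nu$. Hence
$(y^\#u_\nu,xu_\nu)=(u_\nu,yxu_\nu)=0$. The non-zero vector $xu_\nu$ is therefore
orthogonal to all of $V(\nu)$, and (I) fails.
\end{proof}

\end{document}
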